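\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\def\C{\mathbb{C}}
\def\om{\omega}
\def\Om{\Omega}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\Ran{\mathrm{Ran}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}
\title{Finite Subsets and the Cohomology of Lie Algebras of Holomorphic Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F. Wagemann \cite{Wag} identified the cosimplicial cohomology of the holomorphic vector fields on a complex manifold with the cohomology of a space of sections, by adapting work of R. Bott and G. Segal \cite{BotSeg} and of N. Kawazumi \cite{Kaw}. We give a short direct proof. One explicit algebra, made of currents and characteristic classes, maps to both sides. The passage from balls to Stein manifolds comes down to one fact: on a finite dimensional space, an exact complex of acyclic sheaves has exact global sections. All complex manifolds and all Stein coverings are allowed. In infinite topological type, the cohomology of the space of sections has to be read as a direct limit, as an example shows.
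\end{abstract}

\section*{Introduction}

By a theorem of A. Haefliger \cite{Hae} and of R. Bott and G. Segal \cite{BotSeg}, the continuous cohomology of the ${\cal C}^{\infty}$ vector fields on a compact manifold is the cohomology of the space of sections of a bundle. A complex manifold may have no global holomorphic vector fields except $0$. Following B. L. Feigin \cite{Fei}, one therefore studies the cosimplicial Lie algebra $\check{C}({\cal U},Hol)$ attached to a covering ${\cal U}$ by Stein open sets. The main result of F. Wagemann's article, theorem 7 of \cite{Wag}, is an isomorphism
\begin{equation}\label{main}
H^*_{cos}(\check{C}({\cal U},Hol))\cong H^*_{sing}(\Ga(X,E_n)),
\end{equation}
where $X$ has dimension $n$ and $E_n$ is a bundle associated to its tangent bundle.

We prove (\ref{main}), as an isomorphism of algebras, for every Stein covering of every $X$ of finite homotopy type. For arbitrary $X$ we prove it with the right hand side replaced by its direct limit over the relatively compact open sets. The statement in \cite{Wag} mentions no finiteness condition, but \cite{BotSeg} assumes one, and (\ref{main}) taken literally fails for $X=\C\setminus\mathbb{Z}$ (see 3.1.4).

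The argument of \cite{Wag} has two large ingredients. One is the fundamental map of Bott and Segal, built from families of immersions and fed into their simplicial machinery. The other is Kawazumi's passage from a covering to a Stein manifold \cite{Kaw}. More recently, B. Hennion and M. Kapranov \cite{HenKap} have treated the ${\cal C}^{\infty}$ case by factorization homology, an equivariant form of the Gelfand-Fuks theorem and non-abelian Poincar\'e duality; see also \cite{Mia}, \cite{Nar}. For affine varieties, which like Stein manifolds lack partitions of unity, they need in addition ${\cal D}$-modules on the Ran space and covariant Verdier duality.

None of these tools is used here. We write down an algebra $M(U)$ and two morphisms, strictly natural in the open set $U$:
\[
C^*_{cont}(Hol(U))\stackrel{\Phi}{\longleftarrow}M(U)\stackrel{\Psi}{\longrightarrow}\{\mbox{forms on }\Ga(U,E_n)\}.
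\]
Both integrate characteristic forms over currents. The map $\Psi$ is handled by a Mayer-Vietoris induction.

The main idea concerns $\Phi$. Take Lie algebra {\it chains}, which are holomorphic sections over the powers $U^q$, and keep only their {\it germs} along the tuples with at most $k$ distinct entries. These germs form sheaves on the finite dimensional space of subsets of $U$ with at most $k$ points. The stalks are computed on balls, the sheaves are acyclic if $U$ is Stein, and nothing has been lost in degrees $\leq k$. So $\Phi$ is a quasi-isomorphism on all Stein open sets. No descent theorem for Lie algebra cochains and no spectral sequence of diagonals is needed.

Several ingredients are borrowed. The algebra $M(U)$ is a version of Haefliger's model \cite{Hae}, presented in the manner of higher Hochschild complexes \cite{Pir}. The plan of comparing cochains with such a model is Haefliger's, and so is the use of the space of finite subsets in this subject. The diagonals go back to Gelfand and Fuks, cf \cite{Fuk}, and the use of Stein theory to Kawazumi. The closest relative of our proposition 1 is the completeness of the diagonal filtration in \cite{HenKap}. What we believe to be new is its proof by germs.

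The {\bf content} is as follows. Section 1 recalls the definitions and the Gelfand-Fuks theorem on formal vector fields, the only result on Lie algebra cohomology which we quote, and constructs $M$. Section 2 treats $\Phi$. Section 3 treats $\Psi$ and proves the theorem. Section 4 gives two applications.

\section*{Notations}

$X$ is a second countable complex manifold of dimension $n\geq1$. Coefficients are complex. A dga is a graded commutative differential graded algebra with unit, $\La$ denotes the free graded commutative algebra, and signs follow the Koszul rule.

$\Om(U)$ is the ${\cal C}^{\infty}$ de Rham complex. Its continuous dual $\Om'(U)$, the complex of currents with compact support, lives in degrees $\leq0$ and computes $H_*(U)$ by de Rham's theorem. $Hol(U)$ is the Fr\'echet Lie algebra of holomorphic vector fields, and $C(U)=C^*_{cont}(Hol(U))$ is its dga of continuous cochains, with differential $\delta$. $W_n$ is the Lie algebra of formal vector fields. We put $[q]=\{1,\ldots,q\}$.

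\section{Preliminaries}

\subsection{The two sides of the theorem}

{\bf 1.1.1} The thickened nerve of an ordered open covering ${\cal U}=(U_i)$ is the simplicial manifold
\[
N_p=\coprod_{i_0\leq\ldots\leq i_p}U_{i_0}\cap\ldots\cap U_{i_p}.
\]
One may also take all $(p+1)$-tuples; the proof is the same. The realization $|A_*|$ of a simplicial cochain complex is the total complex, with $\bigoplus_pA_p^{j+p}$ in degree $j$. By definition, $\check{C}({\cal U},Hol)=Hol(N_*)$ and
\[
H^*_{cos}(\check{C}({\cal U},Hol))=H^*(|C(N_*)|).
\]

For increasing exhaustive filtrations indexed by $\mathbb{N}$, a filtered map is a quasi-isomorphism as soon as its associated graded map is one. Filtering by $p$, we see that realization preserves levelwise quasi-isomorphisms. The shuffle map $|A_*|\otimes|A'_*|\to|A_*\otimes A'_*|$ is a symmetric quasi-isomorphism (Eilenberg-Zilber). It makes the realization of a simplicial dga into a dga.

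{\bf 1.1.2} The Schubert cells of $BU(n)$ of real dimension $\leq2n$ lie in the Grassmannian of $n$-planes in $\C^{2n}$. Let $B$ be an open neighbourhood of their union which retracts onto it by deformation. Let $\gamma$ be the tautological bundle on $B$ and $X(n)$ its frame bundle. The bundle with fiber $X(n)$ associated to $TX$ is
\[
E_n=\{(x,b,u)\;:\;x\in X,\ b\in B,\ u:T_xX\stackrel{\sim}{\to}\gamma_b\}.
\]
We write $\Ga(U)=\Ga(U,E_n)$ for the space of its continuous sections over $U$.

$X(n)$ is the homotopy fiber of $B\to BU(n)$, and the missing cells have dimension $\geq2n+2$. So $X(n)$ is $2n$-connected. By obstruction theory, $\Ga(U)$ is $(2n-m)$-connected if $U$ has the homotopy type of a complex of dimension $m$.

\subsection{Characteristic forms}

{\bf 1.2.1} Let $P=\C[c_1,\ldots,c_n]$ with $\deg c_i=2i$, and $\bar P=P/P^{>2n}=H^*(B)$. A connection $\om$ on a bundle of rank $n$ has Chern forms $c_i(\om)$. Two connections have Chern-Simons forms $\tau_i(\om,\om')$, with
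\[
d\tau_i(\om,\om')=c_i(\om')-c_i(\om).
\]
These are universal polynomial formulae, valid for matrices of elements of degree $1$ in any dga.

For a dga $R$ receiving a morphism from $P$, let $\La(h)\otimes R$ be the dga obtained by adjoining $h_1,\ldots,h_n$ with $dh_i=c_i$. This operation preserves quasi-isomorphisms (filter by the number of $h$'s). We quote two classical results.

\begin{theo}\label{classical}
{\rm (a) (Gelfand-Fuks, cf \cite{Fuk} Ch. 2, \S 2)} Let $\om_0$ be the matrix of $1$-cochains $\xi\mapsto-(\partial_j\xi^i(0))$ on $W_n$. Then $c_i\mapsto c_i(\om_0)$, $h_i\mapsto\tau_i(0,\om_0)$ defines a quasi-isomorphism $\La(h)\otimes\bar P\to C^*_{cont}(W_n)$.

{\rm (b) (Chevalley, cf \cite{GHV} Ch. IX)} For a principal $Gl(n,\C)$-bundle $F\to B$ with connection form $\om$, the assignment $h_i\mapsto\tau_i(0,\om)$ defines a quasi-isomorphism $\La(h)\otimes\Om(B)\to\Om(F)$.
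\end{theo}

{\bf 1.2.2} Kill the cohomology of $P$ in degrees $2n+2,2n+3,\ldots$ successively by adjoining free generators. This gives a dga and a quasi-isomorphism
\[
Q=P\otimes\La Z\longrightarrow\bar P .
\]
The space $Z$ lives in degrees $\geq2n+1$ and is finite dimensional in each degree. For $\zeta\in Z$, the element $d\zeta$ is a polynomial in the $c_i$ and in generators of degree less than $\deg\zeta$. We give $\La Z=Q/(c_1,\ldots,c_n)$ the quotient differential.

\begin{lem}\label{change}
Let $\kappa:P\to R$ and $\beta:Q\to R$ be morphisms of dga's, and let $t_i\in R^{2i-1}$ satisfy $dt_i=\beta(c_i)-\kappa(c_i)$. Then $\kappa$ extends to a morphism $\phi:Q\to R$, naturally in these data.

If all $\kappa(c_i)$ vanish and $(t,\beta):\La(h)\otimes Q\to R$ is a quasi-isomorphism, then $\phi$ induces a quasi-isomorphism $\La Z\to R$.
\end{lem}

{\it Proof:}

Let $L=P\otimes\La(h)\otimes Q$ with $dh_i=1\otimes1\otimes c_i-c_i\otimes1\otimes1$. As $L=\La(h,dh)\otimes Q$, the projection $L\to Q$ is a surjective quasi-isomorphism. Lifting the generators $Z$ in order of degree, choose once and for all a section $s:Q\to L$ which maps $P$ identically to the {\it first} factor. Put $\phi=(\kappa,t,\beta)\circ s$.

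The map $s$ is a quasi-isomorphism. The cocycles $c_1,\ldots,c_n\in P$ form a regular sequence on both sides. Dividing by them one at a time, the five lemma shows that $s$ induces a quasi-isomorphism $\La Z\to\La(h)\otimes Q$. $\square$

{\bf 1.2.3} Fix a torsion free ${\cal C}^{\infty}$ connection $\nabla$ of type $(1,0)$ on $TX$, for example by glueing the flat connections of holomorphic charts with a partition of unity. From now on, $\kappa:P\to\Om(X)$ is its Chern-Weil map. Pull-backs of $\nabla$ and $\kappa$ keep the same names.

\subsection{The algebra $M(U)$}

{\bf 1.3.1} Let $U$ be a manifold of real dimension $\leq2n$ with a smooth map to $X$. We only need finite sets and disjoint unions of open sets. Through $\kappa$, the algebra $P^{\otimes q}$ acts on $\Om'(U^q)$.

A map $f:[p]\to[q]$ gives a map $\Delta_f:U^q\to U^p$, $x\mapsto x\circ f$. It also gives a morphism $m_f:Q^{\otimes p}\to Q^{\otimes q}$, which multiplies the $i$-th factor into position $f(i)$. Define
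\[
M(U)=\Big(\bigoplus_{q\geq0}\Om'(U^q)\otimes_{P^{\otimes q}}Q^{\otimes q}\Big)\Big/\big\langle\,\Delta_{f*}T\otimes a-T\otimes m_f(a)\,\big\rangle ,
\]
where we divide by the linear span, taken over all $f$, $T$, $a$. The cartesian product of currents makes $M(U)$ a dga. It is covariant in $U$, and it commutes with directed unions of open sets because supports are compact. For a finite set $S$, we have $M(S)=(\La Z)^{\otimes S}$.

{\bf 1.3.2} The definition is made for the following use. Let $R$ be a dga of forms on $U$ with parameters. We will take either $R=\Om(\Sigma\times U)$ for a simplex $\Sigma$, or $R=C^*_{cont}(Hol(U),\Om(U))$ with trivial action on $\Om(U)$. Let $\phi:Q\to R$ extend $\kappa$. Then
\begin{equation}\label{int}
T\otimes a_1\otimes\ldots\otimes a_q\longmapsto\big\langle T,\;pr_1^*\phi(a_1)\cdots pr_q^*\phi(a_q)\big\rangle
\end{equation}
is a morphism of dga's from $M(U)$ to $\Om(\Sigma)$, resp. to $C(U)$. Indeed, it respects the relations because $\phi$ is multiplicative and extends $\kappa$. It respects products by Fubini's theorem, and differentials by the definition of $dT$.

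{\bf 1.3.3} As a graded vector space,
\begin{equation}\label{normal}
M(U)=\bigoplus_{q\geq0}\big(\Om'(U^q)\otimes Z^{\otimes q}\big)_{\mathfrak{S}_q}.
\end{equation}
To see this, write a monomial of $Q^{\otimes q}$ as $\pi\,m_f(\zeta)$ with $\pi\in P^{\otimes q}$ and $\zeta\in Z^{\otimes p}$. This expression is unique up to permutations of $[p]$. The rule
\[
T\otimes\pi\,m_f(\zeta)\longmapsto\Delta_{f*}(T\kappa(\pi))\otimes\zeta
\]
respects the relations by the projection formula, and it inverts the obvious map from right to left in (\ref{normal}).

The $q$-th summand lives in degrees $\geq(2n+1)q-2nq=q$. The differential of $T\otimes\zeta_1\otimes\ldots\otimes\zeta_q$ consists of the term with $dT$ and of one term for each monomial $\pi\zeta'_1\cdots\zeta'_r$ of each $d\zeta_i$. In such a term, $T$ is multiplied by $pr_i^*\kappa(\pi)$ and pushed forward by the map which repeats the $i$-th coordinate $r$ times. Only $r\geq1$ contributes, since $\kappa$ vanishes in degrees $>2n$.

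\begin{lem}\label{M}
The following maps are quasi-isomorphisms:

{\rm (a)} $M(U)\to M(V)$, if the map $U\to V$ over $X$ is a homotopy equivalence of the underlying spaces;

{\rm (b)} the product $M(U)\otimes M(V)\to M(U\sqcup V)$;

{\rm (c)} $|M(N_*)|\to M(U)$, for the nerve $N_*$ of any open covering of $U$.

Moreover, if $H_*(U)$ is finite dimensional, so is each $H^j(M(U))$.
\end{lem}

{\it Proof:}

Give $\zeta\in Z$ the weight $\deg\zeta-2\geq1$, and give $P$ the weight $0$. Every monomial of $d\zeta$ has smaller weight than $\zeta$. Filter (\ref{normal}) by total weight. In the associated graded complex only the term with $dT$ survives. By the K\"unneth theorem for $H_*(U^q)$, the natural map
\[
\La(\Om'(U)\otimes Z)\longrightarrow{\rm gr}\,M(U)
\]
is therefore a quasi-isomorphism. As $\La$ commutes with cohomology and turns sums into tensor products, we get (a), (b) and the last assertion.

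For (c), the map $|\Om'(N_*)|\to\Om'(U)$ is a quasi-isomorphism by a partition of unity, and $\La$ commutes with realization up to quasi-isomorphism by Eilenberg-Zilber. $\square$

\section{The link between $M$ and $Hol$}

In this section, $U$ is a disjoint union of open subsets of $X$.

\subsection{The characteristic map}

{\bf 2.1.1} Let $R=C^*_{cont}(Hol(U),\Om(U))$ as in 1.3.2, with differential $D=\delta+d$. For $\xi\in Hol(U)$, the operator $\mu(\xi)=\nabla_{\xi}-[\xi,\,\cdot\,]$ is an endomorphism of the bundle $TU$. So $\om=\nabla-\mu$ is a connection on $TU$ with coefficients in $R$. The next lemma is a form of Bott's vanishing theorem \cite{Bot}.

\begin{lem}\label{bott}
The morphism $P\to R$, $c_i\mapsto c_i(\om)$, factors through $\bar P$.
\end{lem}

{\it Proof:}

Work in a holomorphic chart and sum over repeated indices. Write $\nabla=d+\alpha_kdz^k$. Regard the components $\xi^i$ of a vector field as $1$-cochains with values in functions, and put $\theta^i=dz^i-\xi^i$ and $J=(\partial_j\xi^i)$. The matrix of $\om$ is
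\begin{equation}\label{omega}
\om=\alpha_k\theta^k-J .
\end{equation}
From $\delta\xi^i=-\xi^k\partial_k\xi^i$ and $d\xi^i=dz^k\partial_k\xi^i$ we get $D\xi^i=\theta^k\partial_k\xi^i$. Hence the ideal $I=(\theta^1,\ldots,\theta^n)$ is stable under $D$. Applying $\partial_j$ gives $DJ=J^2+\theta^k\partial_kJ$. So modulo $I$ the curvature is $D\om+\om^2\equiv-J^2+J^2=0$. Since the $\theta^i$ are odd, $I^{n+1}=0$. $\square$

{\bf 2.1.2} Apply lemma \ref{change} to $\kappa$, to $\beta:Q\to\bar P\to R$ and to $t_i=\tau_i(\nabla,\om)$. We get $\phi:Q\to R$, and then by (\ref{int}) a morphism of dga's
\[
\Phi_U:M(U)\longrightarrow C(U).
\]
It is natural for maps over $X$, in particular for the faces and degeneracies of a nerve.

\subsection{Balls}

{\bf 2.2.1} The local calculation is the usual reduction to weight zero, cf \cite{Fuk}.

\begin{lem}\label{balls}
Every finite set $S\subset U$ has a basis of open neighbourhoods $V$ for which $\Phi_V$ is a quasi-isomorphism.
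\end{lem}

{\it Proof:}

As $\nabla$ is torsion free, a quadratic change of variables gives holomorphic coordinates centered at each $x\in S$ in which all $\alpha_k(x)=0$. Let $V$ be a disjoint union of small balls in these coordinates. By (\ref{omega}), restricting forms to the point $x$ turns $\nabla$ into $0$ and $\om$ into $\om_0$. So we have a commutative square
\[
\begin{array}{ccc}
M(S)=(\La Z)^{\otimes S}&\longrightarrow&C^*_{cont}(W_n)^{\otimes S}=C^*_{cont}(W_n^S)\\
\downarrow&&\downarrow\\
M(V)&\stackrel{\Phi_V}{\longrightarrow}&C(V)
\end{array}
\]
whose right arrow comes from Taylor expansion. The top arrow is a quasi-isomorphism by theorem \ref{classical} (a) and lemma \ref{change}, and the left one by lemma \ref{M} (a).

For the right arrow, let the circle rotate all the balls at once. The action $\rho_t$ on either complex is generated by an element of the Lie algebra, a multiple of the Euler field. If $\iota$ denotes insertion of this element, Cartan's formula gives $\rho_t-1=[\delta,\int_0^t\rho_s\iota\,ds]$. Averaging over $t$, we see that both complexes are quasi-isomorphic to their invariant subcomplexes.

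These subcomplexes coincide. Indeed, a continuous $q$-cochain is determined by its values on monomial fields. An invariant one vanishes on all $q$-tuples of monomial fields except those of total weight $0$. There are only finitely many such tuples, since every weight is $\geq-1$. So an invariant cochain depends only on finite jets at $S$. $\square$

\subsection{Stein open sets}

{\bf 2.3.1} We need an elementary case of Siu's theorem \cite{Siu}.

\begin{lem}\label{stein}
Let $U$ be a Stein manifold, and let $Y\subset U^q$ be the set of tuples with at most $k$ distinct entries. Then $Y$ has a basis of Stein open neighbourhoods.
\end{lem}

{\it Proof:}

Embedding $U$ in some $\C^N$, we see that $Y$ is the zero set of a holomorphic map $f:U^q\to\C^r$. Let $\rho$ be a smooth strictly plurisubharmonic exhaustion of $U^q$, and let $W\supset Y$ be open. On each compact set $\{\rho\leq m\}\setminus W$, the function $|f|$ has a positive lower bound. So for a smooth convex increasing $\chi$ which is large enough, the plurisubharmonic function $u=e^{\chi(\rho)}|f|^2$ is $\geq1$ outside $W$. The set $\{u<1\}$ lies between $Y$ and $W$. It is Stein, since $\rho+1/(1-u)$ is a strictly plurisubharmonic exhaustion of it. $\square$

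{\bf 2.3.2} Here is the central step.

\begin{prop}\label{Phi}
If $U$ is a disjoint union of Stein open subsets of $X$, then $\Phi_U$ is a quasi-isomorphism.
\end{prop}

{\it Proof:}

Both $M(U)$ and $C(U)$ are direct limits over the finite subunions. So we may suppose that $U$ is a Stein manifold. We drop the constants, which split off from both complexes.

{\it Step 1: passing to chains.} By the kernel theorem \cite{Kau}, the completed tensor power $Hol(U)^{\hat\otimes j}$ is the space of holomorphic sections of $TU^{\boxtimes j}$ over $U^j$. So $C^j(U)$ is the dual of the Fr\'echet space $C_j(U)$ of antisymmetric such sections. By (\ref{normal}), $M^j(U)$ is the dual of the Fr\'echet space $M_j(U)$, the part of degree $-j$ of
\[
\bigoplus_{1\leq q\leq j}\big(\Om(U^q)\otimes(Z^*)^{\otimes q}\big)^{\mathfrak{S}_q}.
\]

Call an operator between such spaces {\it local} if it is a finite sum of composites of differential operators and of pull-backs $\Delta_f^*$ with $f$ {\it surjective}. The two differentials and $\Phi_U$ are transposes of local operators. For $C$, this holds because the bracket is a bidifferential operator. For $M$, it was seen in 1.3.3. For $\Phi_U$, it follows from (\ref{int}) and (\ref{omega}): each $\phi(\zeta)$ is a sum of multidifferential operators $Hol(U)^p\to\Om(U)$, and $p\geq1$ because $\deg\zeta>2n$.

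Up to a shift, the cone of $\Phi_U$ is thus the dual of a complex of Fr\'echet spaces
\[
K_j(U)=M_j(U)\oplus C_{j-1}(U)
\]
with local differential, where $K_j(U)$ only involves the powers $U^q$ with $1\leq q\leq j$.

A complex of Fr\'echet spaces is exact if and only if its dual is exact. One direction follows from the open mapping and Hahn-Banach theorems. Conversely, if the dual is exact, the transposed maps have weakly closed images. Then the differentials have closed images by the closed range theorem (\cite{MeiVog} 26.3), and Hahn-Banach gives exactness. So we have to show that $K_*(U)$ is exact, and we know that $K_*(V)$ is exact for the sets $V$ of lemma \ref{balls}.

{\it Step 2: the sheaves.} Fix $k\geq1$. Let $\Ran_k$ be the space of non-empty subsets of $U$ with at most $k$ points, with the Hausdorff metric. It is the union of $k$ configuration manifolds, hence a countable union of compact sets of dimension $\leq2nk$. So it has covering dimension $\leq2nk$, and the cohomology of every sheaf on it vanishes above this degree (\cite{God} II.5).

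Let $Y_q\subset U^q$ be the set of tuples with at most $k$ distinct entries. The map $\sigma_q:Y_q\to\Ran_k$ which sends a tuple to its underlying set is proper with finite fibers. In the definition of $K_j(U)$, replace each space of sections ${\cal F}(U^q)$ by the sheaf
\[
\sigma_{q*}({\cal F}|_{Y_q}),
\]
keeping the symmetry conditions. Here ${\cal F}|_{Y_q}$ is the topological restriction: its stalks consist of germs on $U^q$. Call the resulting sheaf ${\cal K}_j$. For $f$ surjective, $\Delta_f$ does not change the underlying set of a tuple. So local operators act on these sheaves, and we get maps ${\cal K}_{j+1}\to{\cal K}_j$. Since $Y_q=U^q$ for $q\leq k$,
\begin{equation}\label{low}
{\cal K}_j(\Ran_k)=K_j(U)\qquad\mbox{for }j\leq k.
\end{equation}

{\it Step 3: ${\cal K}_*$ is an exact complex.} Let $S\in\Ran_k$. The complex $\varinjlim_{V\supset S}K_*(V)$ is exact by step 1. It consists of germs at the points of the finite sets $S^q$. As the differential is local, this complex splits as a direct sum according to the underlying set $S'\subset S$ of the point. The summand for $S'=S$ is the stalk of ${\cal K}_*$ at $S$.

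{\it Step 4: each ${\cal K}_j$ is acyclic.} By symmetrization, ${\cal K}_j$ is a direct summand of a finite sum of sheaves $\sigma_{q*}({\cal F}|_{Y_q})$, with ${\cal F}$ fine or coherent. We have
\[
H^i(\Ran_k,\sigma_{q*}({\cal F}|_{Y_q}))=H^i(Y_q,{\cal F}|_{Y_q})=\varinjlim_{W\supset Y_q}H^i(W,{\cal F}),
\]
where $W$ runs over the open neighbourhoods (\cite{God} II.4.11). For $i>0$ this vanishes: trivially if ${\cal F}$ is fine, and by lemma \ref{stein} and Cartan's theorem B if ${\cal F}$ is coherent.

{\it Step 5: conclusion.} Let ${\cal Z}_j\subset{\cal K}_j$ be the sheaf of cycles. The exact sequences $0\to{\cal Z}_{j+1}\to{\cal K}_{j+1}\to{\cal Z}_j\to0$ give
\[
H^1({\cal Z}_{j+1})=H^2({\cal Z}_{j+2})=\ldots=H^{2nk+1}({\cal Z}_{j+2nk+1})=0 .
\]
So every global cycle is a global boundary. By (\ref{low}), $K_*(U)$ is exact in degrees $<k$, and $k$ was arbitrary. $\square$

\section{Computation of the cohomology}

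{\bf 3.1.1} Choose a connection on $\gamma$. Its Chern-Weil map $P\to\Om(B)$ extends to $Q$, one generator at a time, because $H^{>2n}(B)=0$. The extension $\beta:Q\to\Om(B)$ is a quasi-isomorphism, as both sides have cohomology $\bar P$, generated by the $c_i$.

On $E_n$, the pull-backs of $TX$ and $\gamma$ are identified. This bundle thus carries two connections. Lemma \ref{change}, applied to their Chern-Simons forms, gives a morphism
\[
\psi:Q\longrightarrow\Om(E_n)
\]
which extends $\kappa$. On a fiber, the first connection is trivial. So by theorem \ref{classical} (b) and lemma \ref{change}, $\psi$ induces a quasi-isomorphism $\La Z\to\Om(X(n))$.

Let $U\subset X$ be an open set or a point. A smooth simplex of $\Ga(U)$ is a smooth map $e:\Sigma\times U\to E_n$ over $X$, where $\Sigma$ is a standard simplex. Let $A(U)$ be the dga of families of ${\cal C}^{\infty}$ forms, one on $\Sigma$ for each $e$, compatible with faces and degeneracies. By the usual smoothing of simplices, the smooth ones compute the singular homology of $\Ga(U)$. Hence $A(U)$ is joined by natural quasi-isomorphisms to Sullivan's dga of forms on $\Ga(U)$ (\cite{FHT} \S\S 10, 11), and $H^*(A(U))=H^*_{sing}(\Ga(U))$.

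Applying (\ref{int}) to each $e^*\psi$, we get a natural morphism
\[
\Psi_U:M(U)\longrightarrow A(U).
\]
By the above, it is a quasi-isomorphism if $U$ is a point.

{\bf 3.1.2} For dga's $A_1\leftarrow A_0\to A_2$, the bar construction ${\rm Bar}(A_1,A_0,A_2)$ is the realization of $p\mapsto A_1\otimes A_0^{\otimes p}\otimes A_2$. We use the Eilenberg-Moore theorem in the following form, cf \cite{FHT} \S\S 7, 15. Suppose that a commutative square exhibits a space $F$ as the homotopy fiber product of $F_1\to F_0\leftarrow F_2$. Suppose that the $F_i$ are path connected with finite Betti numbers, and that $F_0$ is simply connected. Then the bar construction of the forms on the $F_i$ maps quasi-isomorphically to the forms on $F$.

An open covering is called good if all non-empty finite intersections of its members are contractible.

\begin{prop}\label{Psi}
If the open set $W\subset X$ has a finite good covering, then $\Psi_W$ is a quasi-isomorphism.
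\end{prop}

{\it Proof:}

We use induction on the number of sets, the empty case being trivial. If $W$ is contractible and $x\in W$, then $M(\{x\})\to M(W)$ and $A(\{x\})\to A(W)$ are quasi-isomorphisms, and 3.1.1 applies.

Otherwise let $V$ be the last set and $U$ the union of the others. The proposition holds for $U$, $V$ and $U\cap V$ by induction. Consider the commutative square
\[
\begin{array}{ccc}
{\rm Bar}(M(U),M(U\cap V),M(V))&\longrightarrow&M(W)\\
\downarrow&&\downarrow\\
{\rm Bar}(A(U),A(U\cap V),A(V))&\longrightarrow&A(W).
\end{array}
\]
The left arrow is a quasi-isomorphism. So is the top arrow, by lemma \ref{M} (b) and (c): in degree $p$, the nerve of $\{U,V\}$ consists of $U$, $V$ and $p$ copies of $U\cap V$.

It remains to check the hypotheses of Eilenberg-Moore for the bottom arrow. The double mapping cylinder of $U\leftarrow U\cap V\to V$ is homotopy equivalent to $W$. So $\Ga(W)$ is the homotopy fiber product of $\Ga(U)\to\Ga(U\cap V)\leftarrow\Ga(V)$. These three spaces are path connected by 1.1.2, and they have finite Betti numbers by induction and lemma \ref{M}. Finally, $U\cap V$ has no compact component, so it has the homotopy type of a complex of dimension $\leq2n-1$. By 1.1.2, $\Ga(U\cap V)$ is simply connected. $\square$

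{\bf 3.1.3} We can now put things together.

\begin{theo}\label{thm}
Let $X$ be a complex manifold of dimension $n$, and let ${\cal U}$ be any covering of $X$ by Stein open sets. There is an isomorphism of graded algebras
\[
H^*_{cos}(\check{C}({\cal U},Hol))\cong\varinjlim_{U\Subset X}H^*_{sing}(\Ga(U,E_n)).
\]
If $X$ has the homotopy type of a finite complex, for example if $X$ is compact or is the interior of a compact manifold with boundary, then
\[
H^*_{cos}(\check{C}({\cal U},Hol))\cong H^*_{sing}(\Ga(X,E_n)).
\]
\end{theo}

{\it Proof:}

Finite intersections of Stein open sets are Stein. So proposition \ref{Phi} and lemma \ref{M} (c) give quasi-isomorphisms of dga's
\[
|C(N_*)|\stackrel{\Phi}{\longleftarrow}|M(N_*)|\longrightarrow M(X).
\]
Take a countable good covering of $X$ by relatively compact sets, for example small convex balls of a Riemannian metric. Let $X_j$ be the union of the first $j$ of them. The $X_j$ are cofinal among the relatively compact open sets, and $M(X)=\varinjlim M(X_j)$. Proposition \ref{Psi} now gives the first assertion.

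If $X$ has finite homotopy type, there is a homotopy $g_t:X\to X$ with $g_0={\rm id}$ and $g_1(X)$ relatively compact. Choose isomorphisms $g_t^*E_n\cong E_n$, continuous in $t$ and equal to the identity for $t=0$. Given $U\Subset X$, take an open $V\Subset X$ which contains $g_1(X)$ and all $g_t(U)$. Then $g_1^*$ maps $\Ga(V)$ to $\Ga(X)$.

By means of $g_t^*$, the composite $\Ga(X)\to\Ga(V)\to\Ga(X)$ is homotopic to the identity. So every class on $\Ga(X)$ comes from $\Ga(V)$. Likewise, $\Ga(V)\to\Ga(X)\to\Ga(U)$ is homotopic to the restriction. So a class on $\Ga(U)$ which vanishes on $\Ga(X)$ already vanishes on $\Ga(V)$. The direct limit is therefore $H^*_{sing}(\Ga(X))$. $\square$

{\bf 3.1.4} The direct limit cannot be omitted in general. By lemma \ref{M}, the cosimplicial cohomology $\varinjlim H^*(M(X_j))$ always has countable dimension. Now let $X=\C\setminus\mathbb{Z}$, which has the homotopy type of a countably infinite wedge of circles. The bundle $E_1$ is trivial with fiber $\C^2\setminus\{0\}$. So $\Ga(X)$ is weakly equivalent to the product of $S^3$ and of countably many copies of its loop space. By the Hurewicz theorem,
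\[
H^2_{sing}(\Ga(X))={\rm Hom}(\mathbb{Z}^{\mathbb{N}},\C),
\]
and this space has uncountable dimension.

\section{Applications to Stein manifolds and Riemann surfaces}

{\bf 4.1.1} The covering by a single set gives the following, without any condition on the tangent bundle. For $n=1$ it is Kawazumi's theorem \cite{Kaw}.

\begin{cor}
For a Stein manifold $X$ of dimension $n$ and of finite homotopy type,
\[
H^*_{cont}(Hol(X))\cong H^*_{sing}(\Ga(X,E_n)).
\]
\end{cor}

{\bf 4.1.2} For $n=1$, the space $Z$ has a single generator $\zeta$ of degree $3$, with $d\zeta=c_1^2$. The differential of $M(X)$ is then just that of currents, so
\[
H^*_{cos}(\check{C}({\cal U},Hol))\cong\La(H_*(X)\otimes\zeta).
\]
For a compact connected surface of genus $g$, this algebra is free on one generator of degree $1$, $2g$ generators of degree $2$ and one of degree $3$, cf \cite{Fei}.

The map $\Phi$ also provides cocycles. On an open subset of $\C$ with the flat connection, $\phi(\zeta)$ is a non-zero multiple of
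\[
\om\,D\om=\xi\,\xi'\xi''-dz\,\xi'\xi''.
\]
Evaluation at a point gives the Godbillon-Vey cocycle, and integration over a loop gives the Virasoro cocycle.

\begin{thebibliography}{99}

\bibitem{Bot} R. Bott, On a topological obstruction to integrability, {\it Proc. Sympos. Pure Math.} {\bf 16} (1970) 127--131.

\bibitem{BotSeg} R. Bott, G. Segal, The cohomology of the vector fields on a manifold, {\it Topology} {\bf 16} (1977) 285--298.

\bibitem{Fei} B. L. Feigin, Conformal field theory and cohomologies of the Lie algebra of holomorphic vector fields on a complex curve, {\it Proc. ICM Kyoto 1990}, 71--85.

\bibitem{FHT} Y. F\'elix, S. Halperin, J.-C. Thomas, {\it Rational Homotopy Theory}, Springer, 2001.

\bibitem{Fuk} D. B. Fuks, {\it Cohomology of Infinite-Dimensional Lie Algebras}, Consultants Bureau, 1986.

\bibitem{God} R. Godement, {\it Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

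\bibitem{GHV} W. Greub, S. Halperin, R. Vanstone, {\it Connections, Curvature, and Cohomology}, vol. III, Academic Press, 1976.

\bibitem{Hae} A. Haefliger, Sur la cohomologie de l'alg\`ebre de Lie des champs de vecteurs, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 9} (1976) 503--532.

\bibitem{HenKap} B. Hennion, M. Kapranov, Gelfand-Fuchs cohomology in algebraic geometry and factorization algebras, {\it J. Amer. Math. Soc.} {\bf 36} (2023) 311--396, arXiv:1811.05032.

\bibitem{Kau} L. Kaup, Eine K\"unnethformel f\"ur Fr\'echetgarben, {\it Math. Z.} {\bf 97} (1967) 158--168.

\bibitem{Kaw} N. Kawazumi, On the complex analytic Gel'fand-Fuks cohomology of open Riemann surfaces, {\it Ann. Inst. Fourier} {\bf 43} (1993) 655--712.

\bibitem{MeiVog} R. Meise, D. Vogt, {\it Introduction to Functional Analysis}, Oxford University Press, 1997.

\bibitem{Mia} L. Miaskiwskyi, A local-to-global analysis of Gelfand-Fuks cohomology, arXiv:2202.09666.

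\bibitem{Nar} S. Nariman, The van Est isomorphism for diffeomorphism groups as homotopy descent, arXiv:2612.10479.

\bibitem{Pir} T. Pirashvili, Hodge decomposition for higher order Hochschild homology, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 33} (2000) 151--179.

\bibitem{Siu} Y.-T. Siu, Every Stein subvariety admits a Stein neighborhood, {\it Invent. Math.} {\bf 38} (1976) 89--100.

\bibitem{Wag} F. Wagemann, Differential graded cohomology and Lie algebras of holomorphic vector fields, {\it Commun. Math. Phys.} {\bf 208} (1999) 521--540, arXiv:math-ph/9806015.

\end{thebibliography}

\end{document}
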